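\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ext}[2]{[\![#1]\!]_{#2}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\pth}{\mathit{path}}
\newcommand{\Lel}{\mathcal{L}_{\mathit{el}}}
\newcommand{\Lpal}{\mathcal{L}_{\mathit{pal}}}
\renewcommand{\phi}{\varphi}

\title{The Syntax of Successful Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An epistemic formula is \emph{successful} if it is true after every truthful public announcement of it. The syntactic characterisation of these formulas is known for one agent and has been open for several. We show that, for any finite number of agents, they are up to equivalence the instances of a single scheme without side conditions, $\dia{\forall[\psi]\psi}\psi$. Here $\forall$ is the \emph{refinement quantifier}, which can be effectively eliminated. A similar scheme gives the self-refuting formulas. We then consider three kinds of characterisation that do without this quantifier: regular grammars, finite sets of epistemic closure conditions, and finite sets of schemes of public announcement logic. We prove that each of them exists if and only if there is only one agent.
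\end{abstract}

\section{Introduction and overview}

In public announcement logic \cite{plaza}, announcing a formula $\phi$ deletes the states where $\phi$ is false. The deletion may change the truth value of $\phi$ in the states that remain. The formula is \emph{successful} if it is always true afterwards, and \emph{self-refuting} if it is always false afterwards. The Moore sentence $p\land\neg K_ap$ is self-refuting. \emph{Positive} formulas, in which no knowledge operator is negated, are successful, but so is $\neg K_ap$.

The problem of characterising the successful formulas syntactically was raised by van Benthem \cite{lonely,open} and studied by van Ditmarsch and Kooi \cite{secret}, who gave an inductively defined class of them. Holliday and Icard \cite{moorean} characterised the successful and the self-refuting formulas for one agent, by conditions on normal forms. For several agents, Saraf and Sourabh \cite{saraf} treated certain strings of modalities applied to a Boolean, and some conjunctions of these. {\AA}gotnes, van Ditmarsch and Wang \cite{lies} record that no characterisation is known in that case. Recently, Yamada characterised the related static notion of unknowability for several agents \cite{yamada1}, and studied success as idempotence of the announcement operator \cite{yamada2}.

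Success is decidable \cite{moorean}, so what the problem asks for is a form that guarantees success and that every successful formula can be given. We provide one. A formula is successful if and only if it is equivalent to
\[ \dia{\forall[\psi]\psi}\,\psi \]
for some epistemic formula $\psi$, where $\forall$ quantifies over refinements \cite{rml,hfd}. The first announcement removes all states around which $\psi$ could still fail, and the second announces $\psi$. Nothing is required of $\psi$, and every instance can be rewritten as an epistemic formula.

One would like a characterisation without the auxiliary quantifier. We examine three candidates.
\begin{enumerate}
\item A \emph{grammar}. This is the form taken by the classical preservation theorems of modal logic \cite{abn,fontaine}. It covers every condition on parse trees that is expressible in monadic second-order logic.
\item Finitely many \emph{closure conditions} in the epistemic language, such as `if $\phi$ is successful then so is $\phi\land(K_a\phi\lor K_a\psi)$'. Unlike a grammar rule, such a condition may use an argument more than once.
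\item Finitely many \emph{schemes with announcements}, such as $\dia{\psi}K_a\psi$, all of whose instances are successful. Schematic principles of public announcement logic are studied in \cite{hhi}.
\end{enumerate}
We show that all three exist for one agent, and that none exists for two or more. In particular, the successful formulas of multi-agent epistemic logic have no preservation theorem of the classical form. These negative results concern the formats as defined in Section~\ref{sec:neg}. They do not cover every mixture of them, for instance recursive conditions that also contain announcements.

Section~\ref{sec:pre} fixes notation and collects two ways to construct successful formulas. Section~\ref{sec:char} gives the characterisation, and an inductive definition for one agent. Section~\ref{sec:neg} proves the three impossibility theorems.

\section{Public announcements and success}\label{sec:pre}

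Let $A$ be a finite non-empty set of agents. The set $P$ of atoms is countably infinite, except in Subsection~\ref{sec:regular}.

\subsection{Models}

\begin{definition}
A \emph{model} $M=(S,\sim,V)$ has a set $S$ of states, an equivalence relation $\sim_c$ for each $c\in A$, and a valuation $V:S\to\mathcal P(P)$. We write $M_s$ for $M$ with designated state $s$, and $M|D$ for the (possibly empty) \emph{submodel} induced by $D\subseteq S$.
\end{definition}

If $s\sim_c t$ there is a \emph{$c$-link} between $s$ and $t$. Paths, distances and components refer to links. Two states are \emph{twins} if they are linked for every agent, and a \emph{cell} is a maximal set of twins. An \emph{$a$-$b$-chain} is a sequence $s_0,s_1,\dots$ in which consecutive states are linked alternately for $a$ and for $b$. Its \emph{edge} is $s_0$. When we specify a model only for agents $a$ and $b$, every further agent has the relation of $a$. Atoms that are not mentioned are false.

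\begin{definition}
$N_t$ is a \emph{refinement} of $M_s$ if there is a relation $R$ containing $(s,t)$ such that, whenever $(x,y)\in R$, the states $x$ and $y$ have the same valuation, and for all $c\in A$ and $y'\sim_c y$ there is $x'\sim_c x$ with $(x',y')\in R$.
\end{definition}

In particular, $(M|D)_s$ is a refinement of $M_s$ whenever $s\in D$.

\subsection{Syntax and semantics}

\begin{definition}
The language $\Lel$ of \emph{epistemic formulas} is given by
\[ \phi ::= \top\mid\bot\mid p\mid\neg\phi\mid\phi\land\phi\mid\phi\lor\phi\mid\phi\to\phi\mid K_c\phi\mid L_c\phi .\]
The language $\Lpal$ also has $[\phi]\phi$. The formula $K_c\phi$ is true at $s$ if $\phi$ is true at all $t\sim_c s$, and $L_c\phi$ if it is true at some $t\sim_c s$. Let $\ext{\phi}{M}$ be the set of states where $\phi$ is true, and let $M|\phi=M|\ext{\phi}{M}$. Then $M_s\models[\phi]\psi$ iff $M_s\models\phi$ implies $(M|\phi)_s\models\psi$.
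\end{definition}

We put $\dia{\phi}\psi=\neg[\phi]\neg\psi$, so that $M|\dia{\phi}\psi=(M|\phi)|\psi$. We put $E\phi=\bigwedge_cK_c\phi$, so that $E^k\phi$ says that $\phi$ holds within distance $k$. Occasionally we add \emph{common knowledge}: $C\phi$ is true at $s$ if $\phi$ is true throughout the component of $s$. A \emph{Boolean} is a formula without modalities. A formula is \emph{modal} if its main connective is $K_c$, $L_c$ or $C$. Twins satisfy the same modal formulas.

We use the following standard facts \cite{plaza,brv}. Every formula of $\Lpal$ is effectively equivalent to an epistemic formula. Bisimilar states satisfy the same formulas, so truth at a state depends only on its component. States that are $d$-bisimilar satisfy the same epistemic formulas of modal depth at most $d$.

\begin{definition}
A formula $\phi$ is \emph{successful} if $[\phi]\phi$ is valid, and \emph{self-refuting} if $[\phi]\neg\phi$ is valid.
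\end{definition}

\subsection{Positive formulas and path formulas}

The \emph{positive} formulas are built from $\top$, $\bot$ and literals by $\land$, $\lor$ and $K_c$. Their truth is preserved under refinements \cite{rml}, and thus in submodels. They are therefore successful.

\begin{lemma}\label{lem:guard}
Let $\pi$ be positive. If $\pi\to[\psi]\psi$ is valid, then $\dia{\pi}\psi$ is successful. If $\pi\to[\psi]\neg\psi$ is valid, then $\dia{\pi}\psi$ is self-refuting.
\end{lemma}
\begin{proof}
Let $M_1=M|\pi$ and $M_2=M_1|\psi=M|\dia{\pi}\psi$. By preservation, $\pi$ holds throughout $M_1$ and $M_2$. Hence $\dia{\pi}\psi$ and $\psi$ have the same extension in $M_2$. In the first case $[\psi]\psi$ holds throughout $M_1$, so this extension is all of $M_2$. In the second case $[\psi]\neg\psi$ holds throughout $M_1$, so it is empty.
\end{proof}

For Booleans $\gamma$ and $\delta$, let
\[ \pth_0(\gamma,\delta)=\gamma\land\delta,\qquad \pth_{k+1}(\gamma,\delta)=\gamma\land\textstyle\bigvee_cL_c\,\pth_k(\gamma,\delta).\]
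So $\pth_k(\gamma,\delta)$ says that a path of $\gamma$-states with at most $k$ links leads to a $\delta$-state.

\begin{lemma}\label{lem:path}
For Booleans $\beta,\gamma,\delta$, the formula $\beta\lor\pth_k(\gamma,\delta)$ is successful.
\end{lemma}
\begin{proof}
The announcement does not change the value of $\beta$. Every state on a path witnessing $\pth_k(\gamma,\delta)$ itself satisfies $\pth_k(\gamma,\delta)$, so the path survives.
\end{proof}

\section{Characterisation}\label{sec:char}

\subsection{One scheme for any number of agents}

\begin{definition}
$M_s\models\forall\chi$ iff every refinement of $M_s$ satisfies $\chi$.
\end{definition}

That refinement quantifiers can be eliminated on multi-agent epistemic models is due to Hales, French and Davies \cite{hfd}. We prove the case that we need, since the proof displays the resulting formula.

Fix a finite set $Q$ of atoms. Let $\tau_0(N_t)$ be the conjunction of the literals over $Q$ that are true at $t$, and let
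\[ \tau_{i+1}(N_t)=\tau_0(N_t)\land\bigwedge_{c\in A}\ \bigwedge_{u\sim_c t}L_c\,\tau_i(N_u),\]
where repeated conjuncts are omitted. For each $i$ there are finitely many of these formulas. Each $\tau_i(N_t)$ is true in $N_t$, and its negation is equivalent to a positive formula.

\begin{lemma}\label{lem:elim}
Let $\chi$ be an epistemic formula of depth $d$ with atoms in $Q$. Then $\forall\chi$ is equivalent to $\bigwedge\{\neg\tau_d(N_t)\mid N_t\not\models\chi\}$, and thus to a positive formula that is computable from $\chi$.
\end{lemma}
\begin{proof}
Suppose that $M_s$ has a refinement $N_t\not\models\chi$. The formula $\neg\tau_d(N_t)$ is preserved under refinements and is false in $N_t$. So it is false in $M_s$.

Conversely, suppose that $M_s\models\tau_d(N_t)$ and $N_t\not\models\chi$. Define a model $U$ whose states are the sequences
\[ (s_0,t_0)\,c_1\,(s_1,t_1)\cdots c_k\,(s_k,t_k)\]
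of length $k\le d$ such that $(s_0,t_0)=(s,t)$, consecutive agents differ, and for $1\le i\le k$ we have $s_{i-1}\sim_{c_i}s_i$, $t_{i-1}\sim_{c_i}t_i$ and $M_{s_i}\models\tau_{d-i}(N_{t_i})$. A $c$-class consists of a sequence that does not end with a $c$-step, together with its extensions by one $c$-step. A sequence has the valuation of $s_k$.

The map to $s_k$ preserves valuations and links. So $U$, at the sequence of length $0$, is a refinement of $M_s$. The map to $t_k$ preserves the atoms in $Q$. By the definition of $\tau$, it sends the $c$-class of any sequence of length less than $d$ \emph{onto} the $c$-class of its image. By induction on $j$, a sequence of length at most $d-j$ therefore agrees with its image in $N$ on formulas over $Q$ of depth at most $j$. Taking $j=d$ shows that the refinement falsifies $\chi$.

Finally, $\tau_d(N_t)$ and the value of $\chi$ in $N_t$ depend only on the $d$-bisimilarity class of $N_t$ over $Q$. There are finitely many classes. Finite representatives can be computed, as epistemic logic is decidable and has the finite model property.
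\end{proof}

\begin{theorem}\label{thm:scheme}
Let $\phi\in\Lpal$.
\begin{enumerate}
\item $\phi$ is successful iff it is equivalent to $\dia{\forall[\psi]\psi}\psi$ for some $\psi\in\Lel$.
\item $\phi$ is self-refuting iff it is equivalent to $\dia{\forall[\psi]\neg\psi}\psi$ for some $\psi\in\Lel$.
\end{enumerate}
Every instance of these schemes is effectively equivalent to an epistemic formula.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:elim}, $\forall[\psi]\psi$ is effectively equivalent to a positive formula $\pi$, and $\dia{\pi}\psi$ can be rewritten as an epistemic formula. Every pointed model refines itself, so $\pi\to[\psi]\psi$ is valid. By Lemma~\ref{lem:guard}, $\dia{\pi}\psi$ is successful.

Conversely, let $\phi$ be successful and let $\psi$ be an epistemic equivalent. Then $[\psi]\psi$ is valid, and hence so is $\forall[\psi]\psi$. Thus $\dia{\forall[\psi]\psi}\psi$ is equivalent to $\phi$. The second item is proved in the same way, with $[\psi]\neg\psi$.
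\end{proof}

Common knowledge can take the place of the quantifier. This builds on the observation in \cite{secret} that $[\phi]\phi$ is valid iff $[\phi]C\phi$ is. In this case an instance need not be equivalent to an epistemic formula.

\begin{proposition}\label{prop:common}
A formula is successful iff it is equivalent to $\dia{\psi}C\psi$ for some $\psi$. For one agent $a$, this scheme is equivalent to $\dia{\psi}K_a\psi$.
\end{proposition}
\begin{proof}
If $\phi$ is successful, it is equivalent to $\dia{\phi}C\phi$. For any $\psi$, the model $M|\dia{\psi}C\psi$ consists of the components of $M|\psi$ throughout which $\psi$ is true. So $\psi$ holds throughout this model, and hence so does $\dia{\psi}C\psi$.
\end{proof}

\subsection{Three closure conditions for one agent}

For one agent there is also an inductive definition within the epistemic language. We omit the name of the agent.

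\begin{proposition}\label{prop:one}
Let $|A|=1$. Up to equivalence, the successful formulas form the least set $\Sigma$ such that, for all Booleans $\beta$, all $\psi\in\Lel$ and all $\phi,\phi_0,\phi_1\in\Sigma$, the following belong to $\Sigma$:
\begin{enumerate}
\item[(1)] $\beta$;
\item[(2)] $\phi\land(K\phi\lor K\psi)$;
\item[(3)] $\bigl(\phi_1\land L(\phi_1\land\beta)\bigr)\lor\bigl(\phi_0\land\neg L((\phi_0\lor\phi_1)\land\beta)\bigr)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix a finite set containing the atoms involved. Up to bisimilarity, a component is a set $W$ of valuations with the universal relation. A formula $\phi$ is determined up to equivalence by the map $W\mapsto\phi(W)=\ext{\phi}{W}$. It is successful iff this map is idempotent.

We first show that the conditions preserve success. This is clear for (1). The value of (2) at $W$ is $\emptyset$ or $\phi(W)$, and $K\phi$ holds throughout $\phi(W)$. For (3), if $\phi_1(W)$ contains a $\beta$-state, then the value is $\phi_1(W)$, throughout which the first disjunct holds. Otherwise the value is $\emptyset$, or it is $\phi_0(W)$ and has no $\beta$-state. In the last case the second disjunct holds throughout $\phi_0(W)$.

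Now let $\phi$ be successful, and let $\mathcal N$ be the family of its non-empty values. For $\mathcal S\subseteq\mathcal N$, let $f_{\mathcal S}(W)$ be $\phi(W)$ if $\phi(W)\in\mathcal S$, and $\emptyset$ otherwise. We show by induction on $|\mathcal S|$ that $f_{\mathcal S}$ is the map of a member of $\Sigma$. The case $\mathcal S=\mathcal N$ gives the result. For $\mathcal S=\emptyset$ take $\bot$.

Let $\mathcal S=\{N\}$. Start with a Boolean defining $N$. Apply (3) with $\phi_0=\bot$ once for each $v\in N$, with $\beta$ defining $v$. The result maps $W$ to $N$ if $N\subseteq W$, and to $\emptyset$ otherwise. Now apply (2), with a formula $\psi$ that holds throughout $W$ if $\phi(W)=N$ and nowhere in $W$ otherwise. The new value is $N$ if $W=N$ or $\phi(W)=N$, and $\emptyset$ otherwise. As $\phi(N)=N$, this is $f_{\mathcal S}$.

If $|\mathcal S|\geq2$, choose a valuation $v$ that lies in some but not all members of $\mathcal S$. Let $\mathcal S_1$ consist of those that contain $v$, and $\mathcal S_0$ of the others. Applying (3) to formulas for $f_{\mathcal S_1}$ and $f_{\mathcal S_0}$, with $\beta$ defining $v$, gives $f_{\mathcal S}$.
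\end{proof}

\section{Impossibility}\label{sec:neg}

In this section $A$ contains two distinct agents $a$ and $b$. All three proofs use $a$-$b$-chains that differ only far from the state of evaluation. Such chains were used for expressivity results by van Ditmarsch, French and Hales \cite{positive}, following an argument that they attribute to Kooi.

\subsection{The successful formulas have no regular grammar}\label{sec:regular}

In this subsection $P$ is finite and contains two atoms $p$ and $q$. The language is $\Lel$, with or without $C$.

\begin{definition}
A set $\mathcal F$ of formulas is \emph{regular} if there is an equivalence relation $\approx$ on formulas, with finitely many classes, such that replacing an occurrence of a subformula by an $\approx$-equivalent formula never affects membership of $\mathcal F$.
\end{definition}

These are the regular tree languages. They are the sets generated by grammars with finitely many rules and sorts of formulas, where each occurrence of a sort is expanded independently. They are also the sets of parse trees definable in monadic second-order logic \cite{tw}. We say that $\mathcal F$ \emph{captures} a property if all its members have the property and every epistemic formula with the property is equivalent to a member.

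Let $X=\{x_1,x_2,x_3,x_4\}$ be the set of the four valuations of $p$ and $q$. We use its elements as states, and we identify elements and subsets of $X$ with Booleans that define them. For $n\ge1$, the model $G^n$ has the states in $X$ and further states $z_0,\dots,z_{2n+1}$. The set $X$ is an $a$-class, $X\cup\{z_0\}$ is a $b$-class, and the $z_i$ form a chain:
\[ X\ \overset{b}{\text{---}}\ z_0\ \overset{a}{\text{---}}\ z_1\ \overset{b}{\text{---}}\ \cdots\ \overset{b}{\text{---}}\ z_{2n}\ \overset{a}{\text{---}}\ z_{2n+1}. \]
Among the $z_i$, only $z_{2n+1}$ satisfies $p$, and none satisfies $q$. Note that $X$ is a cell. For $W\subseteq X$ we write $G|W$ for $G^n|W$, which does not depend on $n$.

Let $Z=X\cup\{z_0\}$. The \emph{trace} of $\phi$ in $G^n$ is $\ext{\phi}{G^n}\cap Z$. Let $Y_1=\{x_1,x_3,x_4\}$ and $Y_2=\{x_2,x_3,x_4\}$. A set is \emph{bad} if it is a subset of $X$ with at least two elements and differs from $Y_1$ and $Y_2$.

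The idea is as follows. A successful formula can choose between $Y_1$ and $Y_2$ according to the length of the chain, while failing on all bad sets. A grammar that can express this choice can also mix the two alternatives, and some mixture is bad.

\begin{lemma}\label{lem:choice}
For each $n\geq1$ there are a successful $\phi^+_n\in\Lel$ and a self-refuting $\phi^-_n\in\Lel$ that have trace $Y_1$ in $G^n$ and trace $Y_2$ in $G^m$ for all $m>n$. Moreover, for every bad $W$, $\phi^+_n$ is false somewhere in $G|W$ and $\phi^-_n$ is true somewhere in $G|W$.
\end{lemma}
\begin{proof}
In $G^m$, the formula $L_ap\land K_a\neg q$ holds exactly at $z_{2m}$ and $z_{2m+1}$. So
\[ \sigma=L_a\neg E^{2n+1}\neg(L_ap\land K_a\neg q)\]
is true on $X$ in $G^n$ and false on $X$ in $G^m$ for $m>n$. For non-empty $W\subseteq X$, let $\chi_W=K_aW\land\bigwedge_{x\in W}L_ax$. It says that $W$ is the set of valuations of $p,q$ in the current $a$-class. Define
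\[ \phi^\pm_n=\bigl(\chi_X\land((\sigma\land Y_1)\lor(\neg\sigma\land Y_2))\bigr)\lor\bigvee_{\emptyset\neq W\subsetneq X}\bigl(\chi_W\land h^\pm(W)\bigr).\]
Here $h^+(W)$ is $W$ if $W\in\{Y_1,Y_2\}$, and $\emptyset$ otherwise. Further, $h^-(W)$ is a singleton subset of $W$ if $W$ is bad, and $\emptyset$ otherwise.

In any model, $\sigma$ is constant on $a$-classes. After announcing $\phi^+_n$, each remaining $a$-class therefore has the set of valuations $Y_1$ or $Y_2$, so $\phi_n^+$ holds throughout it. After announcing $\phi^-_n$, each remaining $a$-class has $Y_1$, $Y_2$ or a singleton, so $\phi^-_n$ is false throughout it. Both formulas are false at $z_0$, whose $a$-class has a single valuation. The remaining claims can be read off from the definition.
\end{proof}

\begin{lemma}\label{lem:mix}
Let $t$ be a term built with $\cup$ and $\cap$ from subsets of $Z$ and from variables, where each variable occurs once. Let each variable have some permitted values, which are subsets of $Z$ that contain both or neither of $x_1,x_2$. If $t$ takes the values $Y_1$ and $Y_2$ under permitted assignments, then it takes a bad value under a permitted assignment.
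\end{lemma}
\begin{proof}
Choose permitted assignments $\alpha,\beta$ with $t(\alpha)=Y_1$ and $t(\beta)=Y_2$ that differ on as few variables as possible. Let $s$ be the smallest subterm containing all these variables. With the variables outside $s$ fixed as in $\alpha$, we have $t=(s\cap U)\cup U'$ for constant sets $U,U'$. As a function of $s$, this commutes with $\cup$ and $\cap$.

Since $x_1\in t(\alpha)\setminus t(\beta)$, we have $x_1\in s(\alpha)$. Since $x_2\in t(\beta)\setminus t(\alpha)$, we have $x_2\notin s(\alpha)$. So $s$ is not a variable. Hence $s=s_1\circ s_2$ with $\circ\in\{\cup,\cap\}$, and $\alpha,\beta$ differ both within $s_1$ and within $s_2$.

Let $\gamma$ follow $\alpha$ on $s_1$ and $\beta$ on $s_2$. Let $\delta$ follow $\beta$ on $s_1$ and $\alpha$ on $s_2$. Both follow $\alpha$ elsewhere. By minimality, neither $t(\gamma)$ nor $t(\delta)$ is $Y_1$ or $Y_2$. Also $s(\gamma)\circ s(\delta)=s(\alpha)\circ s(\beta)$, and therefore
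\[ t(\gamma)\circ t(\delta)=Y_1\circ Y_2. \]
If $\circ$ is $\cup$, the right side is $X$. Then both sets lie in $X$, and one has at least two elements. If $\circ$ is $\cap$, the right side is $\{x_3,x_4\}$. Then both sets have at least two elements, and one omits $z_0$. In either case one of them is bad.
\end{proof}

\begin{theorem}\label{thm:regular}
With at least two agents and two atoms, no regular set of epistemic formulas captures success, and none captures self-refutation. The same holds if its members may contain $C$.
\end{theorem}
\begin{proof}
Let $\mathcal F$ be regular, with relation $\approx$, and suppose that it captures success. The \emph{$n$-type} of a modal formula consists of its $\approx$-class, its extensions in the models $G|W$ for $W\subseteq X$, and its trace in $G^n$. These data range over a finite set that does not depend on $n$. So there are $n<m$ such that the set of $n$-types of modal formulas equals the set of their $m$-types.

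Let $\phi\in\mathcal F$ be equivalent to $\phi_n^+$, and let $\mu_1,\dots,\mu_k$ be its maximal occurrences of modal subformulas. Choose modal formulas $\mu_j'$ whose $n$-type is the $m$-type of $\mu_j$. For $J\subseteq\{1,\dots,k\}$, let $\phi_J$ result from replacing $\mu_j$ by $\mu'_j$ for all $j\in J$. Then:
\begin{enumerate}
\item $\phi_J\in\mathcal F$;
\item $\phi_J$ and $\phi$ have the same extension in every $G|W$;
\item the trace of $\phi_J$ in $G^n$ is $Y_1$ for $J=\emptyset$, and $Y_2$ for $J=\{1,\dots,k\}$.
\end{enumerate}
Put the Boolean part of $\phi$ in negation normal form, which duplicates nothing. This expresses the trace of $\phi_J$ in $G^n$ by a term as in Lemma~\ref{lem:mix}. The permitted values of the $j$th variable are the traces of $\mu_j$ and $\mu_j'$, or the complements of these in $Z$. They contain both or neither of the twins $x_1,x_2$.

So some $\phi_J$ has a bad trace $W$. As $z_0\notin W$, the model $G|W$ is a component of $G^n|\phi_J$. By item 2 and Lemma~\ref{lem:choice}, $\phi_J$ is false somewhere in it. Thus $\phi_J$ is not successful, contrary to item 1. For self-refutation use $\phi^-_n$, which makes $\phi_J$ true somewhere in that component.
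\end{proof}

The scheme of Proposition~\ref{prop:common} is not a grammar rule, because it uses $\psi$ twice. We next allow such repetition.

\subsection{The successful formulas are not finitely generated}\label{sec:closure}

The set $P$ is infinite again. A \emph{scheme} $T(\xi_1,\dots,\xi_k)$ is a formula in which metavariables $\xi_i$ may occur like atoms, each any number of times.

\begin{definition}
A class of epistemic formulas is \emph{stratified} if it is closed under the following operation, for every $f:P\to P$: replace each occurrence of an atom $r$ that lies in the scope of a modality by $f(r)$.
\end{definition}

Examples are the atoms, the Booleans, the positive formulas, the formulas of bounded depth, and all of $\Lel$. Every class given by a grammar that chooses each occurrence of an atom freely is stratified.

\begin{definition}
A \emph{closure condition} is an epistemic scheme $T(\xi_1,\dots,\xi_k)$ in which each metavariable is either \emph{recursive} or assigned a stratified class. A set of closure conditions \emph{generates} the least $\Sigma\subseteq\Lel$ that is closed under equivalence and contains each instance $T(\theta_1,\dots,\theta_k)$ in which $\theta_i\in\Sigma$ for recursive $\xi_i$, and $\theta_i$ lies in the assigned class otherwise.
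\end{definition}

Proposition~\ref{prop:one} has this form. For two agents we exhibit a property that a successful formula has, but that a sound condition can only pass on from one of its recursive arguments.

Fix $n\geq1$. The model $M$ has three $a$-$b$-chains $x_0,\dots,x_n$ and $u_0,\dots,u_n$ and $y_0,\dots,y_n$, each starting with a $b$-link. They are joined by the $a$-class $\{x_0,u_0,y_0\}$. In addition, $x_n$ has two twins $x',x''$, and $u_n$ has a twin $u'$. The model $M'$ has the same states and relations. The valuations are empty except for the following.
\[
\begin{array}{c|ccc|cc|c}
 & x_n & x' & x'' & u_n & u' & y_n\\ \hline
M & q & q & p & q & p & p\\
M' & q & p & p & p & q & p
\end{array}
\]
Let $N=\{x_0,\dots,x_n,x',u_0,\dots,u_n\}$. This set is connected, and its neighbours are $y_0$, $x''$ and $u'$. A formula \emph{isolates} $N$ if, in $M$, it is true throughout $N$ and false at these three neighbours. The formula $\pth_n(\neg p,q)$ isolates $N$, and it is successful by Lemma~\ref{lem:path}.

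Modal formulas cannot tell the two valuations apart on the whole model. Under the second valuation, however, the part $N$ looks like the whole of $M$ again.

\begin{lemma}\label{lem:two}
Every modal formula has the same extension in $M$ and in $M'$. Further, $M_{y_0}$ is bisimilar to $(M'|N)_{u_0}$.
\end{lemma}
\begin{proof}
Each cell carries the same set of valuations in $M$ and in $M'$. So relating states of the same cell that have the same valuation is a bisimulation between $M$ and $M'$ that is defined on every state. As twins agree on modal formulas, the first claim follows.

For the second, define $g$ from $M$ to $M'|N$ by $g(x_i)=g(u_i)=x_i$ and $g(y_i)=u_i$ for $i\le n$, $g(x')=x_n$, and $g(x'')=g(u')=x'$. It preserves valuations and maps every $c$-class onto a $c$-class. So it is a bisimulation.
\end{proof}

Let $Q\supseteq\{p,q\}$ be a finite set of atoms. We obtain $M^+$ from $M$ by giving values to fresh atoms outside $Q$. For each $r\in Q$, an atom $r'$ is true exactly where $r$ is true in $M'$. For each state $v$, an atom $\nu_v$ is true exactly at $v$. For a set $D$ of states let $\nu_D=\bigvee_{v\in D}\nu_v$.

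Let $\theta$ be an epistemic formula over $Q$. We say that $\theta^*$ \emph{imitates} $\theta$ if
\begin{itemize}
\item $\ext{\theta^*}{M^+}=\ext{\theta}{M}$, and
\item at the states $x_i,u_i$ with $i<n$, the value of $\theta^*$ in $M^+|N$ is the value of $\theta$ in $M'|N$.
\end{itemize}

\begin{lemma}\label{lem:imitate}
If $\theta$ belongs to a stratified class, then a member of that class imitates $\theta$. If $\theta$ does not isolate $N$, then a successful epistemic formula imitates $\theta$.
\end{lemma}
\begin{proof}
For the first claim, replace each $r$ in the scope of a modality by $r'$. A maximal modal subformula $\mu$ becomes a formula with extension $\ext{\mu}{M'}$ in $M^+$ and extension $\ext{\mu}{M'|N}$ in $M^+|N$. The former is $\ext{\mu}{M}$ by Lemma~\ref{lem:two}. The remaining occurrences of atoms keep their values from $M$, and these agree with $M'$ at $x_i,u_i$ for $i<n$.

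For the second claim, let $D=\ext{\theta}{M}$ and $D'=\ext{\theta}{M'|N}$, and let $\ell$ be the number of states of $M$. We give a successful formula with extension $D$ in $M^+$ and $D'$ in $M^+|N$.

\textbf{Case $N\not\subseteq D$:} Take an epistemic equivalent of $\dia{\pi_1}\pi_2$, where
\[ \pi_1=\nu_D\lor E^\ell\neg\nu_{y_0},\qquad \pi_2=\nu_{D'}\lor\bigvee_{v\in N}E^\ell\neg\nu_v .\]
Both are positive, so $\dia{\pi_1}\pi_2$ is successful by Lemma~\ref{lem:guard}. The model $M^+$ is connected, so $\pi_1$ has extension $D$ there. In $M^+|D$ some $v\in N$ is missing, so $\pi_2$ holds throughout. In $M^+|N$ the state $y_0$ is missing, so $\pi_1$ holds throughout. As $N$ is connected, $\pi_2$ has extension $D'$ there.

\textbf{Case $N\subseteq D$:} As $\theta$ does not isolate $N$, the set $D$ contains a neighbour $w$ of $N$. Take
\[ \nu_{D'\cup(D\setminus N)}\lor\pth_\ell(\nu_D,\nu_w),\]
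which is successful by Lemma~\ref{lem:path}. In $M^+$ the second disjunct holds throughout $N$ and only within $D$, so the extension is $D$. In $M^+|N$ the second disjunct is false, so the extension is $D'$.
\end{proof}

\begin{theorem}\label{thm:closure}
With at least two agents, no finite set of closure conditions generates exactly the successful epistemic formulas.
\end{theorem}
\begin{proof}
Suppose that one does, and let $n$ exceed the modal depths of its schemes. We show by induction on the generation that no generated formula isolates $N$. This is a contradiction, since $\pth_n(\neg p,q)$ does.

Isolating $N$ is invariant under equivalence. So suppose that $\phi=T(\theta_1,\dots,\theta_k)$ isolates $N$, while none of its recursive arguments does. Let $Q$ contain the atoms of $T$ and of the $\theta_i$. By Lemma~\ref{lem:imitate} there are imitations $\theta^*_i$ that are successful for recursive $\xi_i$ and lie in the assigned class otherwise. All successful epistemic formulas are generated. Hence $\phi^*=T(\theta_1^*,\dots,\theta_k^*)$ is generated, and so it is successful.

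We have $\ext{\phi^*}{M^+}=\ext{\phi}{M}$, so $N$ is a component of $M^+|\phi^*$. Therefore $(M^+|N)_{u_0}\models\phi^*$. The states of $N$ at distance less than $n$ from $u_0$ are among the $x_i,u_i$ with $i<n$. At these states the imitations and the atoms of $T$ have the values in $M^+|N$ that the original arguments and atoms have in $M'|N$. Since $T$ has depth less than $n$, we get $(M'|N)_{u_0}\models\phi$. By Lemma~\ref{lem:two}, $M_{y_0}\models\phi$. But $\phi$ isolates $N$, so it is false at $y_0$.
\end{proof}

\subsection{Finitely many announcement schemes do not suffice}

\begin{definition}
An \emph{announcement scheme} is a scheme of $\Lpal$ in which each metavariable ranges over the atoms, the Booleans, the positive formulas, or all formulas.
\end{definition}

Let $v$ and $v'$ be valuations, and let $p\in v\setminus v'$. An \emph{alternating chain} is an infinite $a$-$b$-chain $s_0,s_1,\dots$ whose valuations alternate between $v$ and $v'$. It may start with either valuation and with either agent. Let $B$ be the model consisting of two twins with valuations $v$ and $v'$, and let $O_v$ be the one-state model with valuation $v$.

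For $j\geq e$, the state $s_j$ is $e$-bisimilar to a state of $B$. We will make an instance of a scheme behave as on $B$ far from the edge, and as on a one-state model at the edge. Announcing it then cuts off the edge and creates a new one.

The following positive formulas detect the edge. They are a variant of the formulas that define prefixes of chains in \cite{positive}.
\[ \eta_0=\bigvee_{c\in\{a,b\}}(K_cp\lor K_c\neg p),\]
\[\eta_{i+1}=\eta_i\lor\bigvee_{c\in\{a,b\}}\bigl((p\land K_c(p\lor\eta_i))\lor(\neg p\land K_c(\neg p\lor\eta_i))\bigr).\]

\begin{lemma}\label{lem:edge}
The formula $\eta_d$ is false throughout $B$ and true in one-state models. For $j\le d$, it is true at $s_j$ in every submodel of an alternating chain that contains $s_j$.
\end{lemma}
\begin{proof}
The first claim follows by induction on $d$. For the second it suffices to show that $\eta_j$ holds at $s_j$. One of the classes of $s_0$ is a singleton, so $\eta_0$ holds there. Let $c$ link $s_j$ to $s_{j+1}$ in the chain. In a submodel, the $c$-class of $s_{j+1}$ contains at most one other state, namely $s_j$, which satisfies $\eta_j$ by induction. So $\eta_{j+1}$ holds at $s_{j+1}$.
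\end{proof}

\begin{theorem}\label{thm:announce}
With at least two agents, there is no finite set of announcement schemes whose instances are, up to equivalence, exactly the successful formulas.
\end{theorem}
\begin{proof}
Suppose that there is one. We count the atoms of a scheme among its arguments, and let $k$ bound the number of arguments. The formula
\[ \phi=\bigvee_{i=0}^{k}(L_ap_i\land L_a\neg p_i)\]
is successful: its announcement keeps or deletes entire $a$-classes, and its truth depends only on the valuations in the $a$-class. So $\phi$ is equivalent to an instance $T(\theta_1,\dots,\theta_k)$. There are $2^{k+1}$ valuations of $p_0,\dots,p_k$. Hence there are two, $v\ne v'$, such that each $\theta_i$ has the same truth value $\epsilon_i$ in $O_v$ and in $O_{v'}$. We may assume that some $p$ lies in $v\setminus v'$. Then $\phi$ is true throughout $B$ and false in $O_v$.

Let $d$ be the largest number of operators $K_c,L_c$ on a branch of the parse tree of $T$. Let $\theta^*_i=\theta_i$ if $\theta_i$ is a Boolean, or if $\theta_i$ is positive and $\epsilon_i$ is false. Otherwise let $\theta_i^*$ be $\theta_i\lor\eta_d$ if $\epsilon_i$ is true, and $\theta_i\land\neg\eta_d$ if $\epsilon_i$ is false. Then $\phi^*=T(\theta^*_1,\dots,\theta_k^*)$ is again an instance, so it is successful. By Lemma~\ref{lem:edge}:
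\begin{enumerate}
\item $\theta_i^*$ and $\theta_i$ have the same extension in every submodel of $B$;
\item for $j\le d$, $\theta^*_i$ has the value $\epsilon_i$ at $s_j$ in every submodel of an alternating chain that contains $s_j$.
\end{enumerate}
For a positive $\theta_i$ with $\epsilon_i$ false, item 2 holds because truth at $s_j$ would be preserved in the one-state submodel.

By item 1, $\phi^*$ is true throughout $B$. It is equivalent to an epistemic formula of some depth $e$. So in an alternating chain it is true at $s_j$ for all $j\ge e$.

Now let $T'$ be a subscheme of $T$ with at most $h\le d$ operators $K_c,L_c$ on each branch, and let $j\le d-h$. We claim that in every submodel of an alternating chain containing $s_j$, the value of $T'(\theta^*_1,\dots,\theta^*_k)$ at $s_j$ is that of $T'(\theta_1,\dots,\theta_k)$ in $O_v$. We use induction on $T'$. For arguments this is item 2, and the Boolean cases are immediate. For $K_c$ and $L_c$, the $c$-class of $s_j$ is non-empty and its members have index at most $j+1$. For $[T_1]T_2$, the hypothesis for $T_1$ applies in the given submodel, and if $s_j$ survives, the hypothesis for $T_2$ applies in the restricted one. This proves the claim.

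In particular, $\phi^*$ is false at the edge of every alternating chain. Let $H$ be an alternating chain. As $\phi^*$ is true at all but finitely many of its states, $H|\phi^*$ has a component that is again an alternating chain. At the edge of that component $\phi^*$ is false. This contradicts its success.
\end{proof}

So the quantifier in Theorem~\ref{thm:scheme} and the operator $C$ in Proposition~\ref{prop:common} cannot be replaced by any fixed construction of public announcement logic. For example, $\psi\land[\psi]\psi$ and $\dia{\psi}E^m\psi$ are equivalent to $\psi$ whenever $\psi$ is successful, so each of these schemes has an unsuccessful instance.

\begin{corollary}
Each of the following holds if and only if $|A|=1$.
\begin{enumerate}
\item Over a given finite set of at least two atoms, a regular set of formulas captures success.
\item Finitely many closure conditions generate the successful epistemic formulas.
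\item The successful formulas are, up to equivalence, the instances of finitely many announcement schemes.
\end{enumerate}
\end{corollary}
\begin{proof}
For $|A|\geq2$ apply Theorems~\ref{thm:regular}, \ref{thm:closure} and~\ref{thm:announce}. Let $|A|=1$. Over finitely many atoms there are finitely many formulas up to equivalence, and finite sets are regular. The other two items follow from Propositions~\ref{prop:one} and~\ref{prop:common}.
\end{proof}

\section{Conclusion}

We characterised the successful and the self-refuting formulas of multi-agent epistemic logic, each by one scheme with an eliminable refinement quantifier. For success, we showed that regular grammars, finitely many closure conditions and finitely many announcement schemes each suffice for one agent and fail for two. We do not know whether the successful formulas can be generated by finitely many recursive conditions that contain announcements, or by a simultaneous recursion with auxiliary classes that are not stratified.

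\end{document}
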